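\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ft}{\mathfrak t}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill\rule{2.1mm}{2.1mm}\medskip}

\begin{document}
\title{{\bf Degeneration of K\"ahler-Einstein Manifolds:}\\
{\Large\bf A Short Proof in the Toroidal Case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ruan's theorem that the K\"ahler-Einstein metrics of a toroidal canonical degeneration converge to a complete K\"ahler-Einstein metric on the smooth part of the limit. One explicit subsolution, which is differentiated only twice, replaces the glued approximate metrics and their curvature estimates. We also recover Ruan's bound for the Weil-Petersson metric. The local toric models need not be simplicial.
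\end{abstract}

\section{Introduction}

Let $\pi:\mathcal X\to B$ be a family over the disc whose fibres $X_t$, $t\ne0$, are connected projective $n$-manifolds with ample canonical bundle. By Aubin \cite{A} and Yau \cite{Y}, each $X_t$ has a unique K\"ahler metric $g_{E,t}$ with ${\rm Ric}(g_{E,t})=-g_{E,t}$. When the dualizing sheaf of $X_0$ is ample, one expects to read off the limit of these metrics from $X_0$. Tian \cite{T} did this for normal crossing degenerations without triple intersections, and Leung-Lu \cite{LL} and Ruan \cite{R1} for general normal crossings. Ruan \cite{R2} then treated toroidal degenerations (defined in section 2). The purpose of this paper is a simpler proof of his two theorems.

\begin{theorem}\label{main}
Let $\pi:\mathcal X\to B$ be a toroidal canonical degeneration, and let $X_0^\circ$ be the smooth part of its canonical limit $X_0'$. Then $X_0^\circ$ has a unique complete K\"ahler metric $g_{E,0}$ with ${\rm Ric}(g_{E,0})=-g_{E,0}$, the Cheng-Yau metric. For small $t\neq0$ there are smooth open embeddings $\Psi_t:X_0^\circ\to X_t$ such that

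(1) $X_t\setminus\Psi_t(X_0^\circ)$ is a finite union of smoothly embedded closed simplices of real codimension $1$;

(2) $\Psi_t^*g_{E,t}\to g_{E,0}$ in $C^k$ on compact sets as $t\to0$, for every $k$.
\end{theorem}

Restricting $\Psi_t$ to a compact exhaustion gives Cheeger-Gromov convergence in the sense of \cite{T} and \cite[Theorem 5.1]{R2}. Since $g_{E,0}$ is complete, (2) also gives pointed Gromov-Hausdorff convergence to each component of $X_0^\circ$.

\begin{theorem}\label{wp}
Near $t=0$, the Weil-Petersson metric of such a family is at most
$C\,|dt|^2/(|t|^2\,|\log|t||^3)$. Hence $t=0$ lies at finite distance.
\end{theorem}

There are two known routes to theorem \ref{main}. The first, used in all the papers above, is to construct approximate solutions and to bound their curvature and the derivatives of their Ricci potentials uniformly in $t$. In \cite{R2} the local fans are taken to be simplicial, and the approximate metrics are glued over the strata of $X_0$ with partition functions depending on $t$. The gluing can be avoided for hypersurfaces in a torus \cite{R3} and when $\mathcal X$ is $\mathbb Q$-factorial \cite{Z}, but the curvature estimates remain. The second route is Song's theorem on general stable degenerations \cite{S} (see also \cite{SSW}). It rests on semistable reduction, pluripotential theory, Cheeger-Colding theory and the partial $C^0$-estimate.

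Our proof has three steps. First, the family carries $n$ intrinsic ideal sheaves $\mathcal I_1,\dots,\mathcal I_n$ (section 2). Second, if $\hat V_t$ is the usual background volume form (section 3) and $u_r=-\log\|\mathcal I_r\|^2$, then
\[
V_t=\frac{\hat V_t}{(u_1u_2\cdots u_n)^2}
\]
is, up to a constant factor, a subsolution of the K\"ahler-Einstein equation (section 4). Third, the Schwarz lemma and the gradient estimate for positive harmonic functions then determine $g_{E,t}$ up to a bounded factor (section 5). The only curvatures that enter are those of the Fubini-Study metric and the Ricci curvature of $g_{E,t}$. Section 6 deduces theorem \ref{wp}. No result of \cite{R2} is assumed.

Several ingredients have earlier sources. The background metric and the local model (\ref{alpha}) are those of \cite{R2}, and monomials are ordered by size in \cite{R3}. Volume forms with logarithmic denominators go back to Carlson and Griffiths \cite{CG}. Barriers built from a single function $\log(-\log\|\mathcal I\|^2)$ give lower bounds for K\"ahler-Einstein potentials in \cite{DGG,DFS,Ta}. The $\mathcal I_r$ are relative versions of the logarithmic Jacobian ideals of toric geometry \cite{CP}. The use of the Chern-Lu inequality for a second order estimate is standard; see \cite{JMR}. What we add is that the $n$ ideals together give a barrier that is sharp up to a constant, and that this removes the need for an approximate metric of bounded curvature.

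\medskip
\noindent{\bf Note on notation:} Estimates on $X_t$ are for small $t\ne0$. The letter $C$ denotes positive constants independent of $t$ and of the point, and $P\sim Q$ means $C^{-1}Q\le P\le CQ$. Differentials of functions are taken along the fibres. The K\"ahler form of $g_{E,t}$ is $\omega_{E,t}$, so $\omega_{E,t}=\ddb\log\omega_{E,t}^n$.

\section{Toroidal degenerations}

\subsection{Definitions and base extension}

Let $Y$ be a normal affine toric variety of dimension $n+1$ with open torus $\mathbb T$. By a {\bf monomial} we mean a nonzero constant multiple of a character of $\mathbb T$. A {\bf toric model} is such a $Y$ together with a regular monomial $t$ whose zero set is $Y\setminus\mathbb T$. We use \cite{F} for basic toric geometry.

A proper holomorphic map $\pi:\mathcal X\to B$ with connected fibres, smooth over $B\setminus\{0\}$, is a {\bf toroidal degeneration} if each point of $X_0$ has a neighborhood isomorphic to an open subset of a toric model, with $\pi=t$. Since $Y$ may have a factor $(\mathbb C^*)^k$, this includes products of toric models with polydiscs. As in \cite{R2}, $X_0$ is the reduced union of its components. The degeneration is {\bf canonical} if the bundles $K_{X_t}$, $t\neq 0$, and the dualizing sheaf of $X_0$ are ample. It is {\bf simple} if $t$ vanishes to order one along each component of $X_0$.

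The sheaf $K_{\mathcal X}+X_0$ is invertible, being generated in each model by the invariant $(n+1)$-form of $\mathbb T$. By adjunction it restricts to the dualizing sheaf of $X_0$.

Let $d$ be a common multiple of the orders of $t$ along the components of $X_0$, and let $\mathcal X'$ be the normalization of the base extension $t=t'^d$. Its central fibre $X_0'$ is the {\bf canonical limit}. Suppose a model is ${\rm Spec}\,\mathbb C[\sigma\cap M]$ and $t$ has exponent $e\in M$. The base extension replaces it by disjoint copies of the model with the same cone $\sigma$ and the lattice $M+\mathbb Z\,e/d$. If a facet of $\sigma$ has primitive normal $\nu$ and $\langle e,\nu\rangle=k$, its new primitive normal is $(d/k)\nu$, which pairs to $1$ with $e/d$. So $\mathcal X'$ is simple. Invariant forms pull back to invariant forms, so $K_{\mathcal X}+X_0$ pulls back to $K_{\mathcal X'}+X_0'$. The map is finite, so $\mathcal X'$ is canonical.

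The base extension leaves the smooth fibres unchanged and affects theorem \ref{wp} only through the constant. {\em From now on we assume that $\pi$ is simple.} Put $Z={\rm Sing}(X_0)$, so that $X_0^\circ=X_0\setminus Z$. In a model, $Z$ is the union of the orbits of codimension at least two.

\subsection{Adapted coordinates}

Cover $X_0$ by finitely many open sets $U'\Subset U$, where each $U$ is relatively compact in a neighborhood identified with an open subset of a model $Y$. We call these the {\bf charts}. The sets $U'$ cover $X_t$ for small $t$. In each chart choose monomials $s_1,\dots,s_N$ that generate $\mathbb C[Y]$, and scale them so that
\[
a_j:=-\log|s_j|^2\ge1\quad\hbox{on }U.
\]
They embed $Y$ in $\mathbb C^N$ as a closed subvariety. So there is $\epsilon>0$ such that
\begin{equation}\label{eps}
x\in U',\quad y\in Y,\quad \max_j|s_j(y)-s_j(x)|\le\epsilon\quad\Longrightarrow\quad y\in U.
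\end{equation}

Let $\ft\subset{\rm Lie}(\mathbb T)$ be the $n$-dimensional space of invariant vector fields that annihilate $t$. Near an orbit of codimension one, $Y$ is $\mathbb C\times(\mathbb C^*)^n$ with $t$ the first coordinate. Hence $\pi$ is a submersion off $Z$, and there $\ft$ trivializes the tangent bundle of the fibres. In this trivialization $ds_j/s_j$ is a constant $m_j\in\ft^*$; that is, $vs_j=m_j(v)s_j$ for $v\in\ft$. The $m_j$ span $\ft^*$. The local model for $\omega_{E,t}$ will be
\begin{equation}\label{alpha}
\alpha=\sum_{j=1}^N\frac{i\,ds_j\wedge d\bar s_j}{a_j^2|s_j|^2}=\sum_{j=1}^N\frac{i\,\partial a_j\wedge\bar\partial a_j}{a_j^2}\quad\hbox{on }U\cap X_t.
\end{equation}

Call $(j_1,\dots,j_n)$ a {\bf basis} if $m_{j_1},\dots,m_{j_n}$ is a basis of $\ft^*$. We then write
\[
z_k=s_{j_k},\qquad b_k=a_{j_k},\qquad m_j=\sum_kc_{jk}m_{j_k}.
\]
The $z_k$ are local coordinates on $U\cap X_t$. There are finitely many bases, so the $c_{jk}$ are bounded.

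Given $x\in U\cap X_t$, choose $j_1,\dots,j_n$ in turn, letting $j_k$ minimize $a_j(x)$ among the $j$ with $m_j\notin{\rm Span}(m_{j_1},\dots,m_{j_{k-1}})$. We call this basis {\bf adapted} at $x$. It satisfies $1\le b_1\le\dots\le b_n$ at $x$.

\begin{lm}\label{greedy}
For a basis adapted at $x$, the following hold at $x$.

(a) If $c_{jk}\ne0$, then $b_k\le a_j$.

(b) If $m_{i_1},\dots,m_{i_r}$ are independent, then $|s_{i_1}\cdots s_{i_r}|\le|z_1\cdots z_r|$.

(c) $\displaystyle\alpha\sim\sum_{k=1}^n\frac{i\,dz_k\wedge d\bar z_k}{b_k^2|z_k|^2}$.
\end{lm}
\pf By construction, $a_j<b_k$ forces $m_j\in{\rm Span}(m_{j_1},\dots,m_{j_{k-1}})$. This gives (a). For (b), arrange that $a_{i_1}\le\dots\le a_{i_r}$. If $a_{i_k}<b_k$, the same span would contain $k$ independent vectors. So $a_{i_k}\ge b_k$ for every $k$. For (c), the right side consists of some of the terms of $\alpha$, and by (a) each $ds_j/(a_js_j)$ is a combination of the $dz_k/(b_kz_k)$ with bounded coefficients.\qed

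\subsection{The Jacobian ideals}

A {\bf vertical field} on an open set $O\subset\mathcal X$ is a holomorphic vector field on $O\setminus Z$ tangent to the fibres. In a chart it is a combination of a basis of $\ft$. The coefficients extend holomorphically to $O$, because $\mathcal X$ is normal and $Z$ has codimension at least two.

For $1\le r\le n$, let $\mathcal I_r\subset\mathcal O_{\mathcal X}$ be the ideal sheaf generated by all determinants $\det(v_pf_q)_{1\le p,q\le r}$, where the $v_p$ are local vertical fields and the $f_q$ are local holomorphic functions. This definition involves no choice of chart.

\begin{lm}\label{ideal}
In a chart, $\mathcal I_r$ is generated by the products $s_{i_1}\cdots s_{i_r}$ with $m_{i_1},\dots,m_{i_r}$ independent. In particular it is coherent. The zero set of $\mathcal I_n$ is $Z$, and $\mathcal I_n\subset\mathcal I_r$.
\end{lm}
\pf Each $f_q$ is locally a holomorphic function of $s_1,\dots,s_N$. By the chain rule and multilinearity, it is enough to take $v_p\in\ft$ and $f_q=s_{i_q}$. The determinant is then $\det(m_{i_q}(v_p))\,s_{i_1}\cdots s_{i_r}$. This gives the generators and the inclusion. The ideal $\mathcal I_n$ vanishes exactly where a basis of $\ft$ becomes dependent. This does not happen off $Z$. It does happen on $Z$, whose orbits have dimension less than $n$.\qed

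\noindent{\bf Example:} Let $t=y_0\cdots y_n$ on $\mathbb C^{n+1}$. Then $\mathcal I_r$ is generated by the squarefree monomials of degree $r$. The adapted coordinates are the $n$ largest of the $y_j$, in decreasing order of modulus.

\section{The background metric}

Let $K=K_{\mathcal X/B}$. Since $X_0=(t)$, this is a line bundle isomorphic to $K_{\mathcal X}+X_0$, and it is ample on $X_0$. In a chart it is generated by $\Theta=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}$. A change of basis multiplies $\Theta$ by a constant.

A line bundle that is ample on one fibre of a proper map is relatively ample nearby, and any coherent sheaf twisted by a high power of it is globally generated over a smaller disc (see \cite[Chapter IV]{BS}). After shrinking $B$ we may therefore fix $\ell>0$ with two properties. Each $\mathcal I_r\otimes K^\ell$ is generated by finitely many global sections $\Phi_{r\nu}$. There are also sections $\Omega_0,\dots,\Omega_L$ of $K^\ell$ which, together with $\pi$, embed $\mathcal X$ in $\mathbb{CP}^L\times B$.

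In a chart write $\Omega_k=h_k\Theta^\ell$ and $\phi=\log\sum|h_k|^2$, and put
\begin{equation}\label{back}
\hat V_t=e^{\phi/\ell}\,i^{n^2}\Theta\wedge\bar\Theta\ \sim\ \prod_{k=1}^n\frac{i\,dz_k\wedge d\bar z_k}{|z_k|^2},\qquad
\hat\omega_t=\ddb\log\hat V_t=\frac1\ell\,\ddb\phi .
\end{equation}
Both forms are globally defined on $X_t$, and $\ell\hat\omega_t$ is the restriction of the Fubini-Study form. Off $Z$ they are smooth and positive up to and including $t=0$.

Call a function on $\mathcal X$ smooth if it extends locally to a smooth function on $\mathbb{CP}^L\times B$. Holomorphic functions and $\phi$ are examples. For a fixed smooth $f$,
\begin{equation}\label{smooth}
|df|_{\hat\omega_t}\le C\quad\hbox{on compact subsets of the domain of }f.
\end{equation}

\section{Construction of the subsolution}

Define smooth functions on $\mathcal X\setminus Z$ by
\[
u_r=-\log\frac{\sum_\nu|\Phi_{r\nu}|^2}{\sum_k|\Omega_k|^2},\qquad 1\le r\le n.
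\]
After multiplying the $\Phi_{r\nu}$ by a small constant, $u_r\ge4n\ell$ for $|t|$ small. On $X_t$ put
\[
V_t=\frac{\hat V_t}{(u_1\cdots u_n)^2},\qquad\omega_t=\ddb\log V_t.
\]
In a chart write $\Phi_{r\nu}=f_{r\nu}\Theta^\ell$ and $G_r=\sum_\nu|f_{r\nu}|^2$. The $f_{r\nu}$ generate $\mathcal I_r$, and $u_r=\phi-\log G_r$.

\begin{lm}\label{size}
At each $x\in U\cap X_t$, in adapted coordinates,
\[
G_r\sim|z_1\cdots z_r|^2,\qquad u_r\sim b_r,\qquad V_t\sim\alpha^n,\qquad|du_n|_\alpha\le Cu_n.
\]
\end{lm}
\pf Two finite sets of generators of an ideal sheaf have comparable sums of squared moduli on compact sets. So lemmas \ref{ideal} and \ref{greedy}(b) give the first relation. Hence $u_r=b_1+\dots+b_r+O(1)$. This gives the second, since $u_r\ge1$ and $1\le b_1\le\dots\le b_r$. The third follows from (\ref{back}) and lemma \ref{greedy}(c).

Finally, a fixed $v\in\ft$ maps the monomial ideal $\mathcal I_n$ into itself. So $|vf_{n\nu}|^2\le CG_n$, and $vu_n$ is bounded. Thus $\partial u_n$ has bounded coefficients in the frame $dz_k/z_k$, and $|du_n|_\alpha\le Cb_n\le Cu_n$.\qed

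\begin{prop}\label{sub}
On $X_t$ we have $\omega_t\ge\frac12\hat\omega_t$ and $V_t\le C\omega_t^n$.
\end{prop}
\pf Work in a chart and put $\theta_r=\ddb\log G_r\ge0$. Then $\ddb u_r=\ell\hat\omega_t-\theta_r$, so
\[
\omega_t=\Big(1-\sum_r\frac{2\ell}{u_r}\Big)\hat\omega_t+2\sum_r\Big(\frac{\theta_r}{u_r}+\frac{i\,\partial u_r\wedge\bar\partial u_r}{u_r^2}\Big).
\]
Since $u_r\ge4n\ell$, this gives
\[
\omega_t\ge\tfrac12\hat\omega_t,\qquad\theta_r+i\,\partial u_r\wedge\bar\partial u_r\le u_r^2\,\omega_t.
\]
Using $\partial\log G_r=\partial\phi-\partial u_r$ and (\ref{smooth}), we get
\[
\frac1{G_r}\sum_\nu i\,df_{r\nu}\wedge d\bar f_{r\nu}=\theta_r+i\,\partial\log G_r\wedge\bar\partial\log G_r\le Cu_r^2\,\omega_t.
\]
Thus $|df|_{\omega_t}\le Cu_r\sqrt{G_r}$ for $f=f_{r\nu}$. Each of the finitely many monomial generators of $\mathcal I_r$ is locally a holomorphic combination of the $f_{r\nu}$. By the Leibniz rule, (\ref{smooth}) and compactness, it satisfies the same bound on $U\cap X_t$.

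Now fix $x$, take coordinates adapted at $x$, and apply this bound to $f=z_1\cdots z_r$. By lemma \ref{size},
\[
\Big|\frac{dz_1}{z_1}+\dots+\frac{dz_r}{z_r}\Big|_{\omega_t}\le Cb_r\quad\hbox{at }x,\qquad1\le r\le n.
\]
Subtract consecutive sums and use $b_{r-1}\le b_r$ to get $|dz_r/z_r|_{\omega_t}\le Cb_r$. By lemma \ref{greedy}(c) this says $\alpha\le C\omega_t$. Hence $V_t\sim\alpha^n\le C\omega_t^n$.\qed

\noindent{\bf Remark:} In general $\omega_t$ is not uniformly equivalent to $\omega_{E,t}$. In the middle of the neck $y_0y_1=t$ it is larger by a factor of order $|\log|t||$. We use only the two inequalities of proposition \ref{sub}.

\section{Convergence of the K\"ahler-Einstein metrics}

We use the following classical results. In (A) and (B), $(X,\omega)$ is a K\"ahler $n$-manifold with ${\rm Ric}(\omega)=-\omega$, and $\Delta={\rm tr}_\omega\,\ddb$.

\begin{itemize}
\item[(A)] {\em Ahlfors-Schwarz lemma} \cite[Chapter II]{K}. If $f$ is a holomorphic map from the unit polydisc $\mathbb D^n$ to $X$, then $f^*\omega^n\le C(n)\prod_k i\,d\zeta_k\wedge d\bar\zeta_k$ at the origin.

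\item[(B)] {\em Chern-Lu inequality} \cite{L,Y2}. Let $\hat\omega$ be induced by a holomorphic immersion of $X$ into a K\"ahler manifold with bisectional curvature at most $A\geq 0$. Then $H={\rm tr}_\omega\hat\omega$ satisfies $\Delta\log H\ge-1-AH$.

\item[(C)] {\em Gradient estimate} \cite{CY1}. Let $h>0$ be harmonic on the ball $B(x,\rho)$ in a complete Riemannian $2n$-manifold with ${\rm Ric}\ge-g$. Then $|dh|(x)\le C(n,\rho)\,h(x)$.

\item[(D)] {\em Interior regularity} (Evans-Krylov and Schauder; see \cite[Chapter 2]{Si}). Let $h$ be smooth on a ball in $\mathbb C^n$, with $\det(h_{j\bar k})=e^h$ and $C^{-1}I\le(h_{j\bar k})\le CI$. Then each derivative of $h$ is bounded on a smaller concentric ball in terms of its order, $n$, $C$ and the radii.

\item[(E)] {\em Uniqueness} \cite[Proposition 5.5]{CY2}. A complex manifold has at most one complete K\"ahler metric with ${\rm Ric}(\omega)=-\omega$.
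\end{itemize}

\begin{theorem}\label{qi}
We have $\hat\omega_t\le C\omega_{E,t}$ on $X_t$, and $\omega_{E,t}\sim\alpha$ on each $U'\cap X_t$.
\end{theorem}
\pf Write $\omega=\omega_{E,t}$ and $\varphi=\log(\omega^n/V_t)$. The Einstein equation says that $\omega=\omega_t+\ddb\varphi$.

\medskip
{\em Step 1: $\varphi\ge-C$.} At a minimum of $\varphi$ we have $\omega\ge\omega_t>0$. So there $e^\varphi\ge\omega_t^n/V_t\ge C^{-1}$, by proposition \ref{sub}.

\medskip
{\em Step 2: $\varphi\le C$.} Fix $x\in U'\cap X_t$ and an adapted basis, and evaluate $a_j$ and $b_k$ at $x$. Let $\delta>0$. For $\zeta\in\mathbb D^n$ define $v_\zeta\in\ft$ by $m_{j_k}(v_\zeta)=\delta b_k\zeta_k$, and put $f(\zeta)=\exp(v_\zeta)\cdot x\in Y$. Lemma \ref{greedy}(a) gives $|m_j(v_\zeta)|\le C_0\delta a_j$ for a fixed $C_0$. If $2C_0\delta\le1$, convexity of the exponential gives
\[
|s_j(f(\zeta))-s_j(x)|\le e^{-a_j/2}\big(e^{C_0\delta a_j}-1\big)\le2C_0\delta.
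\]
Fix $\delta$ with $2C_0\delta\le\min(1,\epsilon)$. By (\ref{eps}), $f$ maps $\mathbb D^n$ into $U\cap X_t$. Also $f^*(dz_k/z_k)=\delta b_k\,d\zeta_k$, so $f^*\alpha$ is comparable to the Euclidean form at the origin. Now (A) and lemma \ref{size} give $\omega^n\le C\alpha^n\le CV_t$ at $x$.

\medskip
{\em Step 3: $\hat\omega_t\le C\omega$.} Put $H={\rm tr}_\omega\hat\omega_t$. Then $\Delta\varphi=n-{\rm tr}_\omega\omega_t\le n-H/2$. Apply (B) to $X_t\subset\mathbb{CP}^L$, for which $A$ does not depend on $t$:
\[
\Delta\big(\log H-2(A+1)\varphi\big)\ge H-1-2n(A+1).
\]
So $H\le C$ at a maximum of $\log H-2(A+1)\varphi$. Since $|\varphi|\le C$, it follows that $H\le C$ everywhere.

\medskip
{\em Step 4: $\omega\sim\alpha$.} By step 3 and (\ref{smooth}), $|ds_j|_\omega\le C$ on $U\cap X_t$. By (\ref{eps}) there is then $\rho>0$, independent of $t$, such that the $g_{E,t}$-ball of radius $\rho$ about any $x\in U'\cap X_t$ lies in $U$. On this ball $a_j$ is positive and pluriharmonic, hence harmonic. By (C), $|da_j|_\omega\le Ca_j$ at $x$. This says $\alpha\le C\omega$. So the eigenvalues of $\omega$ relative to $\alpha$ have a positive lower bound. Their product is bounded above by step 2, so each of them is bounded above.\qed

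Part (1) of theorem \ref{main} needs only the following elementary fact.

\begin{lm}\label{spine}
Let $X$ be a closed connected smooth manifold, $F\subset X$ a nonempty compact domain with smooth boundary, and $F'\subset{\rm int}\,F$ a compact set. There is an open embedding ${\rm int}\,F\to X$, equal to the identity on $F'$, whose image is the complement of finitely many smooth closed simplices of codimension $1$.
\end{lm}
\pf Triangulate $X$ smoothly with $F$ as a subcomplex. Since $X$ is connected, the top simplices not in $F$ can be listed as $Q_1,\dots,Q_q$ so that each $Q_i$ shares a facet $\Gamma_i$ with $F$ or with an earlier simplex. Define open sets
\[
O_0={\rm int}\,F,\qquad O_i=O_{i-1}\cup\Gamma_i^\circ\cup Q_i^\circ,
\]
where $\circ$ denotes the open simplex. Then $O_i$ is $O_{i-1}$ with an external collar $\Gamma_i^\circ\times[0,1)$ attached. Choose an internal collar of $\Gamma_i^\circ$ in $O_{i-1}$ that misses $F'$ and whose width tends to zero at $\partial\Gamma_i$. Stretching it over the external collar gives a diffeomorphism $O_{i-1}\to O_i$ that fixes $F'$. Compose these maps.

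The complement of $O_q$ is the union of the closed facets of the $Q_i$ other than $\Gamma_1,\dots,\Gamma_q$. Indeed, a face of codimension at least two lies in two facets of the last $Q_i$ that contains it, and neither of these can be a $\Gamma_k$ with $k\ne i$.\qed

\noindent{\bf Proof of theorem \ref{main}:} Lift $\partial/\partial\,{\rm Re}\,t$ and $\partial/\partial\,{\rm Im}\,t$ to smooth real vector fields $\eta_1,\eta_2$ on $\mathcal X\setminus Z$. Let $P_t$ be the time-one flow of $({\rm Re}\,t)\eta_1+({\rm Im}\,t)\eta_2$. For $t$ small it embeds any given relatively compact open subset of $X_0^\circ$ in $X_t$, and it tends smoothly to the inclusion as $t\to0$.

Near a point of $X_0^\circ$ take holomorphic coordinates $(t,w_1,\dots,w_n)$ on $\mathcal X$. By theorem \ref{qi} and lemma \ref{size}, $\hat\omega_t\le C\omega_{E,t}$ and $\omega_{E,t}^n\le C\hat V_t$. So the matrix $(g_{j\bar k})$ of $\omega_{E,t}$ in the coordinates $w$ is locally uniformly equivalent to the identity. The function $h=\log\det(g_{j\bar k})$ satisfies $h_{j\bar k}=g_{j\bar k}$, so (D) applies. Hence every sequence $t\to0$ has a subsequence along which $P_t^*g_{E,t}$ converges smoothly on compact sets to a K\"ahler metric $g$ on $X_0^\circ$ with ${\rm Ric}(g)=-g$.

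Let $u=u_n|_{X_0^\circ}$. The zero set of $\mathcal I_n$ is $Z$, so $u$ is a proper function. Lemma \ref{size} and theorem \ref{qi} give $|d\log u_n|_{g_{E,t}}\le C$, and in the limit $|d\log u|_g\le C$. Thus $g$-balls are relatively compact, and $g$ is complete. By (E), $g=g_{E,0}$ does not depend on the subsequence. Therefore $P_t^*g_{E,t}\to g_{E,0}$ as $t\to0$.

It remains to define $\Psi_t$ on all of $X_0^\circ$. The variety $X_0$ is projective and the sections defining $u$ are algebraic on it. So $e^{-u}$ is a smooth semialgebraic function on $X_0^\circ$, and it has finitely many critical values by the semialgebraic Sard theorem \cite[Chapter 9]{BCR}. For large $\beta$, then, $F_\beta=\{u\le\beta\}$ is a compact domain with smooth boundary. Moreover, the gradient lines of $u$ give a diffeomorphism $X_0^\circ\to{\rm int}\,F_\beta$ that fixes $F_{\beta-1}$.

Let $\beta=\beta(t)$ tend to infinity so slowly that $P_t$ is defined on $F_\beta$. Compose the diffeomorphism above with $P_t$, and then with the embedding of lemma \ref{spine} for $F=P_t(F_\beta)$ and $F'=P_t(F_{\beta-1})$. The resulting map $\Psi_t$ satisfies (1). It equals $P_t$ on $F_{\beta(t)-1}$, so it satisfies (2).\qed

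\section{The Weil-Petersson metric near the central fibre}

Put $\tau=-\log|t|^2$, and take norms of tensors with respect to $g_{E,t}$. The Weil-Petersson norm of $t\,\partial/\partial t$ is the $L^2$-norm of the harmonic representative of its Kodaira-Spencer class. If $W$ is a smooth $(1,0)$-field along $X_t$ with $Wt=t$, then $\bar\partial W$ represents this class. Harmonic forms minimize the norm, so
\begin{equation}\label{ks}
\Big\|t\frac{\partial}{\partial t}\Big\|_{WP}^2\le\int_{X_t}|\bar\partial W|^2\,\omega_{E,t}^n.
\end{equation}
This is also the starting point in \cite{T,R2}. We take $W$ to be an average of finitely many invariant vector fields.

\begin{prop}\label{lift}
There is such a $W$ with the following property. Each $x\in X_t$ lies in a set $U'$ in which $|\bar\partial W|\le Cb_n/\tau^2$ at $x$, for a basis adapted at $x$.
\end{prop}
\pf For each chart and each basis, the exponents of $t,z_1,\dots,z_n$ form a rational basis of the character lattice. Let $\xi\in{\rm Lie}(\mathbb T)$ be the field with $\xi t=t$ and $\xi z_k=0$. We also use $\xi$ as a label for the chart and the basis. There are constants $w_j$ with
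\[
\xi s_j=w_js_j,\qquad a_j=w_j\tau+\sum_kc_{jk}b_k+{\rm const}.
\]
If the basis is adapted at $x$, lemma \ref{greedy}(a) gives $|w_j|\tau\le Ca_j(x)$. So there is a fixed $\lambda>0$ such that $a_j(x)\ge2\lambda\tau$ whenever the basis is adapted at $x$ and $w_j\ne0$.

Choose smooth functions $\chi_U\ge0$, compactly supported in the sets $U'$, with $\sum\chi_U\ge1$ near $X_0$. Choose a smooth $\mu:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\lambda]$ and to $1$ on $[2\lambda,\infty)$. On $X_t$ put
\[
\rho_\xi=\chi_U\prod_{j:\,w_j\ne0}\mu(a_j/\tau),\qquad\mu_\xi=\frac{\rho_\xi}{\sum_{\xi'}\rho_{\xi'}},\qquad W=\sum_\xi\mu_\xi\,\xi.
\]
Adapted bases exist at every point, so $\sum\rho_\xi\ge1$. By theorem \ref{qi}, $|d\chi_U|\le C$, and $|da_j|\le Ca_j\le C\tau$ wherever $\mu'(a_j/\tau)\ne0$. Hence $|d\mu_\xi|\le C$.

Fix $x\in X_t$, and fix $\xi'$ with $\rho_{\xi'}(x)>0$. From now on let $z_k,b_k$ be adapted at $x$ in the chart of $\xi'$. At $x$,
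\[
\bar\partial W=\sum_\xi\bar\partial\mu_\xi\otimes(\xi-\xi'),
\]
and only those $\xi$ with $x\in{\rm supp}\,\rho_\xi$ contribute. For such a $\xi$ we bound $v=\xi-\xi'$ in two ways.

First, $v$ is one of finitely many vertical fields, each defined near the closure of an overlap of two charts. Its coefficients in a basis of $\ft$ are holomorphic there, so $|vz_k|\le C|z_k|$.

Second, by the choice of $\mu$, $|\xi s_j|\le Ce^{-\lambda\tau/2}$ at $x$ for all the monomials $s_j$ of the chart of $\xi$, and likewise for $\xi'$. Locally $z_k$ is a holomorphic function of the monomials of either chart. So $|vz_k|\le Ce^{-\lambda\tau/2}$ at $x$.

Together these give
\[
\Big|\frac{vz_k}{z_k}\Big|\le C\min\big(1,e^{(b_k-\lambda\tau)/2}\big)\le C\,\frac{b_k^2}{\tau^2}.
\]
For the last inequality, use the first entry of the minimum if $b_k\ge\lambda\tau/2$, and the second entry with $b_k\geq1$ otherwise. By theorem \ref{qi} and lemma \ref{greedy}(c), $|v|\le Cb_n/\tau^2$ at $x$. The proposition follows.\qed

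\noindent{\bf Proof of theorem \ref{wp}:} Fix a chart and a basis, and let $R\subset U'\cap X_t$ be the set where this basis is adapted. The map $(t,z):\mathbb T\to(\mathbb C^*)^{n+1}$ is a finite covering, so $z$ is at most $C$-to-one on $R$. Since $t$ vanishes on all of $Y\setminus\mathbb T$, each $s_j$ divides a power of $t$ in $\mathbb C[Y]$. So $1\le b_k\le C\tau$ on $R$. Using theorem \ref{qi} and lemma \ref{greedy}(c), and integrating over the arguments of the $z_k$, we get
\[
\int_Rb_n^2\,\omega_{E,t}^n\le C\int_{[1,C\tau]^n}\frac{db_1\cdots db_n}{b_1^2\cdots b_{n-1}^2}\le C\tau.
\]
Sum over the finitely many charts and bases. By (\ref{ks}) and proposition \ref{lift}, $\|t\,\partial/\partial t\|_{WP}^2\le C\tau^{-3}$, which is the stated bound. The distance to $t=0$ is finite because $\int_0^{1/2}r^{-1}|\log r|^{-3/2}\,dr<\infty$.\qed

\end{document}
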